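\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fix}{\operatorname{Fix}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Dynamics of branched coverings of surfaces\\
The flower theorem and the stable manifold theorem\\ at a critical fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Le Roux's croissant theorem, and with it the topological flower and stable manifold theorems, from homeomorphisms to branched coverings of every degree $d\ge2$. Near an isolated fixed point of local degree $d$ and index $I\ne1$ there are at least $I-1$ repelling petals, $I-d$ attracting petals, $d-I$ stable branches and $1-I$ unstable branches, arranged in $d-1$ alternating chains. The main step shows that $I\neq1$ forces a semiconjugacy to multiplication by $d$ on the circle. This fails for $I=1$. In negative degree we prove that $d\le I\le1$.
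\end{abstract}

\section{Introduction}

\subsection{Context}
Let $h$ be an orientation preserving homeomorphism of the sphere with exactly two fixed points $N$ and $S$, where $N$ has index $1-p<1$. Le Roux \cite{LR1} proved that $N$ and $S$ are joined by $p$ attracting and $p$ repelling \emph{croissants}, which alternate. He deduced that an isolated fixed point of index greater than $1$ carries petals, and that one of index less than $1$ carries stable and unstable branches.

\subsection{The problem}
The topological counterparts of holomorphic maps are the continuous, open and discrete maps, that is, by Sto\"\i low's theorem, the branched coverings. Does the index still control the dynamics when the fixed point is critical?

The lifts of such a map to the universal cover of a punctured neighbourhood are injective, so Brouwer theory applies to them. But they do not commute with the deck transformation, and a petal found upstairs may project to a set that overlaps itself. This is a real obstruction: some coverings of the open annulus without fixed points have no croissant at all.

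\subsection{Results}
We show that the obstruction occurs only in index $1$, the value already excluded for homeomorphisms. The main result is Theorem~\ref{t.main}. It implies Le Roux's statement in every degree: if $N$ has index $1-p<1$, there are $p$ attracting croissants separated by $p+d-1$ repelling ones (Corollary~\ref{c.main}). The local version is Theorem~\ref{t.local}. It also covers the indices $1<I\le d$, which have no analogue for homeomorphisms. The number $p$ is optimal, and the hypothesis on the index cannot be dropped.

\subsection{Strategy and tools}
The index splits into contributions $c_k$, one for each of the $d-1$ conjugacy classes of lifts. We extend a lift to the plane so that its point at infinity has index $1+c_k$. If $c_k\ne0$, Brouwer's lemma on free arcs bounds the twisting of orbits. Brown's theorem on the indices of iterates then prevents a certain backward invariant set from touching its distant translates. This gives a ray whose lift has an image meeting only finitely many of its translates, and hence the semiconjugacy. Each class can then be isolated in a band and compared with a homeomorphism of the sphere. We use the theorem of \cite{LR1} at this point, and do not reprove it.

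\subsection{Plan of the text}
Part I contains the statements and examples. Part II collects the tools, Part III proves the global theorem, and Part IV treats germs.

\part{Presentation of the results}

\section{Definitions, statements}

\subsection{Global dynamics}
Let $T(x,y)=(x+1,y)$, let $\A=\R^2/T$, and let $\pi:\R^2\to\A$ be the projection. We obtain the sphere by adding $N$ at $y=+\infty$ and $S$ at $y=-\infty$. The coordinate $z=e^{2\pi\mathrm i(x+\mathrm iy)}$ identifies $N$ with $0$. We call $y$ the \emph{height}. Changes of coordinates preserve the orientation and both ends.

A \emph{covering of degree $d$} is a continuous map $f$ of the sphere that fixes $N$ and $S$ and restricts to a covering of $\A$ of degree $d\neq0$. Its lifts $H$ are homeomorphisms of $\R^2$ with $HT=T^dH$. The functions $x\circ H-dx$ and $y\circ H$ are $T$-invariant.

\begin{defi}
Let $D$ be a closed topological disc, and let $g$ be either $f|_D$, assumed injective, or a continuous branch of $f^{-1}$ on $D$. Suppose that $g(D)\subset\Int D\cup\{N,S\}$. We call $D$ \emph{attracting} in the first case and \emph{repelling} in the second. It is a \emph{croissant} if $N,S\in\partial D$. It is a \emph{petal at $S$} if $S\in\partial D$ and $N\notin D$.

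A croissant $D$ is \emph{based at $S$} if it contains arbitrarily small petals at $S$ and, for each neighbourhood $O$ of $N$, a petal $P$ at $S$ with $D\setminus P\subset O$. These petals are taken for the same map $g$. The same definitions apply with $N$ and $S$ exchanged.
\end{defi}

In the language of \cite{LR1}, a croissant based at $S$ has North--South dynamics if it is attracting, and South--North dynamics if it is repelling.

\begin{defi}
A \emph{chain} of length $2q-1$ is a sequence of croissants $R_1,A_1,\dots,A_{q-1},R_q$, with the $R_j$ repelling and the $A_j$ attracting. They are required to meet pairwise only at $N$ and $S$, and to lie in this order in a disc bounded by two arcs from $N$ to $S$.
\end{defi}

\begin{theo}\label{t.main}
Let $f$ be a covering of degree $d\ge2$ with $\Fix(f)=\{N,S\}$. Suppose that neither fixed point has index $1$. Then:
\begin{enumerate}
\item there is a continuous map $\theta:\A\to\R/\Z$, homotopic to $x$, with $\theta\circ f=d\theta$;
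\item there are integers $c_0,\dots,c_{d-2}$, of sum $\Ind(f,N)-1$, such that for all $k$ and all $\varepsilon>0$ the set
\[
\{\,|\theta-k/(d-1)|<\varepsilon\,\}\cup\{N,S\}
\]
contains a chain of length $|2c_k-1|$. Its croissants are based at $S$ if $c_k\le0$, and at $N$ if $c_k\ge1$.
\end{enumerate}
\end{theo}

By the Lefschetz formula the two indices add up to $d+1$, so the hypothesis reads $\Ind(f,N)\notin\{1,d\}$. The case $d=1$ of the next statement is Le Roux's theorem.

\begin{coro}\label{c.main}
Let $f$ be a covering of degree $d\ge1$ with $\Fix(f)=\{N,S\}$ and $\Ind(f,N)=1-p<1$. There are $p$ attracting and $p+d-1$ repelling croissants based at $S$, meeting pairwise only at $N$ and $S$. Each of the $p$ gaps between the attracting ones contains a repelling one.
\end{coro}

\subsection{Local dynamics}
A \emph{germ of degree $d$} is a germ $\varphi\circ m\circ\psi$ at $0=N$. Here $m$ is induced by $(x,y)\mapsto(dx,y-1)$, and $\varphi,\psi$ are germs of orientation preserving homeomorphisms fixing $0$. Every continuous, open and discrete germ fixing $0$ has this form. Petals at $0$ are defined as above.

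\begin{defi}
Let $U$ be a closed disc with $0\in\Int U$. Let $X\subset U$ be a closed disc with $0\in\partial X$, and let $g$ be $f|_X$, assumed injective, or a continuous branch of $f^{-1}$ on $X$. A continuum $\kappa\subset X$ is a \emph{branch in $U$} if:
\begin{enumerate}
\item it contains $0$, meets $\partial U$ and does not separate the plane;
\item $\kappa\subset g(\kappa)$, and $g^{-n}(z)\to0$ for all $z\in\kappa$;
\item $X$ is a neighbourhood of $\kappa\setminus\{0\}$ in $U$, and the $g$-orbit of every point of $X\setminus\{0\}$ leaves $U$, staying in $X$ until it does.
\end{enumerate}
The branch is \emph{unstable} if $g=f|_X$, and \emph{stable} otherwise.
\end{defi}

\begin{theo}\label{t.local}
Let $f$ be a germ of degree $d\ge2$ for which $0$ is an isolated fixed point of index $I\ne1$. Near $0$ there is a semiconjugacy $\theta$ as in Theorem~\ref{t.main}. There are also integers $c_0,\dots,c_{d-2}$ of sum $I-1$, and arbitrarily small discs $U$, with the following property. For each $k$, the part of $U$ where $\theta$ is close to $k/(d-1)$ contains, in order around $0$ and meeting pairwise only at $0$:
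\begin{itemize}
\item if $c_k\ge1$, $c_k$ repelling petals alternating with $c_k-1$ attracting petals;
\item if $c_k\le0$, $1-c_k$ stable branches alternating with $-c_k$ unstable branches.
\end{itemize}
In particular there are at least $I-1$ repelling petals, $I-d$ attracting petals, $d-I$ stable branches and $1-I$ unstable branches.
\end{theo}

\begin{theo}\label{t.neg}
An isolated fixed point of a germ of degree $d\le-1$ has index $I$ with $d\le I\le1$. All these values occur.
\end{theo}

\section{Antecedents}

\subsection{Homeomorphisms}
The results of \cite{LR1} were refined by Le Roux \cite{LR2}, who decomposes the index into canonical sectors, and by Ruiz del Portal and Salazar \cite{RS}, who describe the indices of all iterates by generalized petals and branches. Both works assume invertibility. The case $d=-1$ of Theorem~\ref{t.neg} is due to Bonino \cite{Bo}, and our proof relies on it.

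\subsection{Non-invertible maps}
For general continuous maps, the indices of the iterates obey only Dold's congruences, even without nearby periodic points \cite{He}. Hern\'andez-Corbato and Ruiz del Portal \cite{HR} determine these indices when the point is isolated \emph{as an invariant set}. The index is then at most $1$, except at a source. We assume only that the point is isolated among fixed points.

The closest work is that of Iglesias, Portela, Rovella and Xavier on annulus coverings \cite{I1,I2,I3}, surveyed in \cite{X}. They show in \cite{I1} that a semiconjugacy exists exactly when some inessential closed connected set joining the ends is disjoint from its image. They then obtain $|d-1|$ repelling invariant sets joining the ends. They also discovered coverings with no semiconjugacy. We take from them the use of Brouwer theory on lifts, the index computations on large rectangles, and the limit formula for $\theta$. As far as we know, it is new that an index different from $1$ forces the semiconjugacy.

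\section{Limits of the results, examples}
The rest of the text does not depend on this section.

\subsection{The numbers are sharp}
Given integers $c_0,\dots,c_{d-2}$, take $f(x,y)=(h(x),y+\phi(x))$. Here $h$ is a circle covering of degree $d$ whose $k$th Nielsen class has $|2c_k-1|$ fixed points, alternately repelling and attracting. If $c_k\ge1$, choose $\phi$ negative at the repelling points of this class and positive at the attracting ones. If $c_k\le0$, choose the opposite signs. The integers $c(H_k)$ of Section~\ref{s.index} are then the given $c_k$.

Suppose that all $c_k\le0$, so that $h$ has $p=1-\Ind(f,N)$ attracting fixed points. Choose $\phi$ positive outside small open trapping intervals around them. A backward orbit can then tend to $N$ only along one of the $p$ corresponding meridians. An attracting croissant based at $S$ contains an unstable branch at $N$ (Theorem~\ref{t.LR}(d)), and therefore contains an initial segment of one of these meridians. So $p$ cannot be increased in Corollary~\ref{c.main}.

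\subsection{Index one}
The following example is a variant of the one in \cite{I1}. Let $J_1,J_2,\dots$ be disjoint closed intervals in $(0,1)$, and let $a_n\ne b_n$ be interior points of $J_n$. By pushing a point along a path, choose a homeomorphism $\phi_n$ that commutes with $T$, is supported in $\R\times(n+J_n)$, fixes $(0,n+a_n)$, and sends $(0,n+b_n)$ to $(nd^n+1/d,\,n+a_n)$. Let $\phi$ be the product of the $\phi_n$, and put $H(x,y)=\phi(dx,y+1)$.

The induced covering increases heights. It fixes only $N$ and $S$, with indices $1$ and $d$. Moreover
\[
H^{n+1}(0,b_n)=T^{nd^{n+1}+1}H^{n+1}(0,a_n).
\]
A lift of a semiconjugacy would thus vary by more than $n$ on $\{0\}\times[0,1]$, for every $n$. So none exists. None exists near $N$ either, since it would extend by pulling back.

A croissant would provide a line from $N$ to $S$ disjoint from its image, and hence a semiconjugacy by Lemma~\ref{l.straight}. So this map has no croissant. Exchanging $N$ and $S$, we see that both excluded values of $\Ind(f,N)$ must be excluded.

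Lemma~\ref{l.straight} and Proposition~\ref{p.chains} also settle the excluded indices in the following sense: a covering of degree $d\geq2$ fixing only $N$ and $S$ either has no croissant or satisfies all of Theorem~\ref{t.main}. In negative degree we obtain only the bound on the index, and no description of the dynamics.

\part{Preliminary results}

\section{The invertible theory}
References are to the numbering of the arXiv version of \cite{LR1}.

\begin{theo}\label{t.LR}
Let $h$ be an orientation preserving homeomorphism of the sphere with $\Fix(h)=\{N,S\}$ and $\Ind(h,N)=1-p<1$.
\begin{enumerate}
\item[(a)] Every half-orbit converges to a fixed point. An arc disjoint from its image is disjoint from all its nontrivial iterates \emph{(Brouwer; 9.5, 9.7, 9.8)}.
\item[(b)] At both fixed points, $h^n$ has the same index as $h$ for all $n\ge1$ \emph{(Brown \cite{Br}; 3.7)}.
\item[(c)] There are $p$ attracting and $p$ repelling croissants based at $S$, meeting pairwise only at $N$ and $S$, and cyclically alternating \emph{(8.6; for the small petals, 13.1 and \S18)}.
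\item[(d)] Let $D$ be a croissant based at $S$. In any neighbourhood of $N$, some cross-cut of $D$ cuts off a disc $X\ni N$ containing a continuum $\kappa$ with this property: $\kappa$ is a branch in every small disc $U$ around $N$ with $U\cap D=X$. It is unstable if $D$ is attracting and stable if $D$ is repelling \emph{(\S19)}.
\end{enumerate}
\end{theo}

We also use the Schoenflies theorem and the following three results.
\begin{itemize}
\item \emph{Extension} (\cite{Ha}, \cite[7.1]{LR1}). An orientation preserving germ of homeomorphism with an isolated fixed point is the germ of a homeomorphism of the sphere with exactly two fixed points.
\item \emph{Ker\'ekj\'art\'o's theorem} (\cite{Ke}; see also \cite{LY}). Each component of the intersection of two Jordan domains of the plane is a Jordan domain.
\item \emph{Bonino's theorem} \cite{Bo}. An isolated fixed point of an orientation reversing planar homeomorphism has index $-1$, $0$ or $1$.
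\end{itemize}

\section{Index and lifts}\label{s.index}
Let $v$ be a path in $\mathbb C\setminus\{0\}$ whose ends are off the half-axis $-\mathrm i\R_+$. Write $\nu(v)$ for its algebraic number of crossings of this half-axis, counted positively from left to right. For a loop, this is the winding number around $0$.

Let $f$ be a covering with no fixed point in $\{y\ge r\}$, and let $H$ be a lift. Put $v_H(x)=H(x,r)-(x,r)$. If $d\ne1$, the real part of $v_H$ is nonzero for large $|x|$, and we set
\[
c(H)=\nu(v_H),\qquad H_k=T^{-k}H\quad(0\le k<|d-1|).
\]
By homotopy, $c(H)$ does not change when $r$ increases.

\begin{lemm}\label{l.sum}
If $d\ne1$, then $\Ind(f,N)=1+\sum_k c(H_k)$. If $d=1$ and $|\operatorname{Re}v_H|<1$, then $\Ind(f,N)=1+\nu(v_H|_{\text{one period}})$.
\end{lemm}

\begin{proof}
On the circle $y=r$ we have $f(z)-z=z(e^{2\pi\mathrm iv_H}-1)$. After a small perturbation, the crossings of $(1,\infty)$ by $e^{2\pi\mathrm iv_H}$ are transverse. They correspond, with the same signs, to the crossings of the half-lines $j-\mathrm i\R_+$, $j\in\Z$, by $v_H$. Thus
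\[
\Ind(f,N)=1+\sum_{j\in\Z}\nu\bigl((v_H-j)|_{\text{one period}}\bigr).
\]
This gives the second assertion. For the first, use $v_H(x+1)=v_H(x)+d-1$ and group the integers $j$ modulo $d-1$.
\end{proof}

Every germ $\varphi m\psi$ extends to a covering equal to $m$ near $S$: extend $\varphi$ and $\psi$ to homeomorphisms that are the identity near $S$. We call this a \emph{standard extension}. It may have extra fixed points. If $d\ne1$, then after a translation of coordinates any given lift satisfies
\begin{equation}\label{e.std}
H(x,y)=(dx,y-1)\qquad\text{for }y\le0 .
\end{equation}

\begin{lemm}\label{l.infty}
Suppose that $d\neq1$ and that $N$ is an isolated fixed point. For a lift $H$ of a standard extension, $\infty$ is an isolated fixed point of $H$ on $\R^2\cup\{\infty\}$, of index $1+c(H)$.
\end{lemm}

\begin{proof}
The fixed points of $H$ have bounded height, and therefore bounded abscissa. Enclose them in a large rectangle, and compute $\nu$ for the displacement along its boundary. The vertical sides contribute $0$ and the top contributes $-c(H)$. On the bottom the displacement is $((d-1)x,-1)$, which contributes $1$ if $d\ge2$ and $-1$ if $d\le-1$. Subtract the total from the Lefschetz number, which is $2$ in the first case and $0$ in the second.
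\end{proof}

\part{Proof of the main theorem}
Throughout this part, $d\ge2$.

\section{Statements of the lemmas}

\begin{defi}
A \emph{tame ray} at $N$ is a properly embedded half-line of $\A$, tending to $N$, with a lift $\delta$ such that $H(\delta)$ meets only finitely many translates $T^j\delta$. Coordinates are \emph{straight} if $x\circ H-dx$ is bounded on $\R^2$.
\end{defi}

These notions do not depend on the lifts. A subray of a tame ray is tame, so the existence of a tame ray depends only on the germ.

\begin{prop}\label{p.ray}
If $N$ is an isolated fixed point of index different from $1$, there is a tame ray at $N$.
\end{prop}

\begin{lemm}\label{l.straight}
A covering with tame rays at both ends has straight coordinates. In such coordinates $\theta=\lim d^{-n}x\circ H^n$ is continuous, $\theta-x$ is bounded, $\theta\circ T=\theta+1$ and $\theta\circ H=d\theta$.
\end{lemm}

\begin{prop}\label{p.chains}
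If $f$ has straight coordinates and $\Fix(f)=\{N,S\}$, then the conclusions of Theorem~\ref{t.main} hold, with $c_k=c(H_k)$.
\end{prop}

\section{Proof of the theorem from the lemmas}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Apply Proposition~\ref{p.ray} at both fixed points, then Lemma~\ref{l.straight} and Proposition~\ref{p.chains}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
Let $d\ge2$. Since $\Ind(f,S)=d+p\ne1$, the theorem applies, and $\sum c_k=-p$. The chains based at $S$ contain $\sum_{c_k\le0}(-c_k)\ge p$ attracting croissants and $\sum_{c_k\le0}(1-c_k)\ge p+d-1$ repelling ones. Each chain begins and ends with a repelling croissant. Keep $p$ attracting croissants, one repelling croissant in each gap, and $d-1$ further repelling ones.
\end{proof}

\section{Construction of a tame ray (Proposition~\ref{p.ray})}
Take a standard extension of the germ. By Lemma~\ref{l.sum}, some lift $H$ has $c=c(H)\ne0$, and we normalize it as in \eqref{e.std}.

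By Lemma~\ref{l.infty} and the extension theorem, there is a homeomorphism $\hat H$ of the plane that equals $H$ outside a square $B=[-b,b]^2$ and has a single fixed point $\omega\in B$. Its indices are $1+c$ at $\infty$ and $1-c$ at $\omega$. One of them is less than $1$, so Theorem~\ref{t.LR} applies to $\hat H$.

\subsection{Orbits have bounded twisting}
Write $(x_n,y_n)=H^n(z)$.

\begin{lemm}\label{l.twist}
There is a positive, continuous, nondecreasing function $M$ such that, for all $z$ and all $j,n\ge0$,
\begin{equation}\label{e.twist}
\Bigl|\frac{x_j}{d^j}-\frac{x_n}{d^n}\Bigr|\le\frac{M(y_j)}{d^j}+\frac{M(y_n)}{d^n}.
\end{equation}
\end{lemm}

\begin{proof}
Let $M_0(r)=b+1+\sup_{y\le r}|x\circ H-dx|$. This is finite by periodicity and \eqref{e.std}. If $y\le r$ and $|x|\ge M_0(r)$, then $H$ preserves the sign of $x$ and strictly increases $|x|$.

Call an orbit segment from time $0$ to time $n\ge1$ an \emph{excursion} if $y_j>b$ for $0<j<n$. We claim that no excursion has $x_0\ge M_0(y_0)$ and $x_n\le-M_0(y_n)$.

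Suppose that one does. Draw vertical segments from its two ends down to a very low level, and join them by a horizontal segment. The resulting arc avoids $B$. The images of its vertical sides lie outside the range $x_n\le x\le x_0$, and the image of its bottom lies below it. So the arc is disjoint from its image under $\hat H$. The excursion also avoids $B$, so the arc contains both $z$ and $\hat H^n(z)$. This contradicts Theorem~\ref{t.LR}(a). The same holds with left and right exchanged.

Translating an excursion by a power of $T$ changes neither its heights nor $x_n-d^nx_0$. Translate it so that $M_0(y_0)\le x_0<M_0(y_0)+1$, and then so that $-x_0$ lies in this interval. The claim gives
\[
|d^{-n}x_n-x_0|\le M_0(y_0)+1+d^{-n}M_0(y_n).
\]
Now cut an arbitrary orbit segment into excursions at the times $t$ with $y_t\le b$, and add these inequalities with weights $d^{-t}$. The cutting times contribute at most $(2M_0(b)+1)\sum_{t\ge1}d^{-t}$. This proves \eqref{e.twist} for $j=0$, with $M=M_0+2M_0(b)+2$. For $j\le n$ in general, apply this case to $H^j(z)$.
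\end{proof}

\subsection{A backward invariant set}
By Theorem~\ref{t.LR}(c) and (d), $\hat H$ has a repelling petal or an unstable branch at $\infty$. Hence some point $z_*$ has a backward orbit that tends to $\infty$ and avoids $B$. This is also its backward orbit under $H$. Choose $w\geq b$ so that $W=[-w,w]\times(-\infty,w]$ contains $z_*$, and put
\[
\mathcal R=\bigcup_{n\ge0}H^{-n}(W),\qquad Z=\overline{\mathcal R},\qquad K=w+M(w).
\]
Each $H^{-n}(W)$ contains $\{0\}\times(-\infty,0]$, so $\mathcal R$ is arcwise connected. Also $H^{-1}(Z)\subset Z$.

A point of $T^m\mathcal R$ has a time $n$ with $|x_n-md^n|\le w$ and $y_n\le w$. Lemma~\ref{l.twist} and the continuity of $M$ therefore give, for all $j\ge0$,
\begin{align}
z\in T^mZ&\ \Longrightarrow\ |x_j-md^j|\le Kd^j+M(y_j),\label{e.A}\\
z\in T^m\mathcal R\ \text{ and }\ H^j(z)\in T^{m'}\mathcal R&\ \Longrightarrow\ |m-m'd^{-j}|\le2K.\label{e.B}
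\end{align}
By \eqref{e.A} with $j=0$, the set $Z$ meets each bounded range of heights in a compact set. By \eqref{e.std}, heights are bounded below along a backward orbit. The backward orbit of $z_*$ lies in $Z$ and tends to $\infty$, so $Z$ is unbounded above.

\subsection{Distant translates do not touch}
Fix an integer $m_0>2K+1$.

\begin{lemm}\label{l.touch}
If $a,a'\ge m_0$, then $T^aZ\cap T^{-a'}Z=\emptyset$.
\end{lemm}

\begin{proof}
Suppose that $\xi$ lies in the intersection. We shall construct a loop and compute the index of an iterate along it in two ways.

\emph{The loop.} By \eqref{e.A}, the heights of the orbit of $\xi$ satisfy $M(y_j)\ge(m_0-K)d^j>M(w)$. So $y_j>w$ for all $j\ge0$, and $y_j\to\infty$. Choose $q\ge\max(w,a,a')$ such that $\xi$ is interior to $Q=[-q,q]\times(-\infty,q]$. Then choose $n$ with
\[
y_n>q,\qquad d^n>q,\qquad (m_0-K)d^n>q+M(q).
\]
Let $V\subset Q$ be a round neighbourhood of $\xi$ so small that $H^j(V)\subset\{y>w\}$ for $0\le j\le n$, and $H^n(V)\subset\{y>q\}$.

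Pick $\xi^+\in V\cap T^a\mathcal R$ and $\xi^-\in V\cap T^{-a'}\mathcal R$. For large $u>w$ there are paths in $\{y\ge-u\}$ as follows:
\begin{itemize}
\item $\lambda^-\subset T^{-a'}\mathcal R$, from $\xi^-$ to $(-a',-u)$;
\item $\lambda^0$, the horizontal segment from $(-a',-u)$ to $(a,-u)$;
\item $\lambda^+\subset T^a\mathcal R$, from $(a,-u)$ to $\xi^+$.
\end{itemize}
Let $\lambda=\lambda^-\lambda^0\lambda^+$, let $\sigma\subset V$ be the segment from $\xi^+$ to $\xi^-$, and let $J=\lambda\sigma$.

\emph{First computation.} By \eqref{e.A} and $m_0>2K$, the sets $H^j(\lambda^\pm)$ avoid $W$ for all $j\ge0$. For $0\le j\le n$, the set $H^j(\sigma)$ lies above $B$ and $H^j(\lambda^0)$ lies below it. Hence $H^n=\hat H^n$ on $J$.

The downward ray from $\omega$ lies in $W$. It meets $J$ only on $\lambda^0$, so $J$ winds once around $\omega$. By Theorem~\ref{t.LR}(a) and (b), $\omega$ is the only fixed point of $\hat H^n$ in the plane and has index $1-c$. So the index of $H^n$ along $J$ is $1-c$.

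\emph{Second computation.} By \eqref{e.A} and the choice of $n$, the sets $H^n(\lambda^\pm)$ avoid $Q$, which contains $\sigma$ and $\lambda^0$. By \eqref{e.B} and $d^n>q$, they also avoid $\lambda^+\cup\lambda^-$. The segment $H^n(\lambda^0)$ lies below $J$, and $H^n(\sigma)$ lies above $Q$. Therefore
\[
H^n(\lambda)\cap J=\emptyset,\qquad H^n(J)\cap\sigma=\emptyset .
\]
Parametrize $\lambda$ by $[0,1]$ and $\sigma$ by $[1,2]$. The vector $H^n(J(t))-J(s)$ does not vanish for $(s,t)\in[0,1]^2\cup[1,2]^2$. Inside these two squares, deform the diagonal to the path
\[
(0,0)\to(1,0)\to(1,2)\to(2,2).
\]
The index of $H^n$ along $J$ is thus the winding number of $J$ around $H^n(\xi^-)$, plus that of $H^n(J)$ around $\xi^+$.

The first number is $0$, because the connected set $H^n(\lambda)$ avoids $J$ and has points below $J$. The second is $1$, because the downward ray from $\xi^+$ lies in $Q$ and meets $H^n(J)$ only on $H^n(\lambda^0)$. So $1-c=1$, a contradiction.
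\end{proof}

\subsection{End of the proof}
The set $Z'=\bigcup_{|m|\ge2m_0}T^mZ$ is a locally finite union, hence closed. It is disjoint from $Z$ by Lemma~\ref{l.touch}. Let $O$ be the open set of points strictly closer to $Z$ than to $Z'$. Then $Z\subset O$, and $O\cap T^mO=\emptyset$ for $|m|\ge2m_0$.

Choose $n$ with $d^n\ge2m_0$. The relation $H^nT=T^{d^n}H^n$ shows that $O_n=H^{-n}(O)$ is disjoint from all its nontrivial translates. The open set $O_n\cap H^{-1}(O_n)$ contains $H^{-n-1}(Z)$, which is a closed connected subset of $Z$ and is unbounded above.

Cover this subset by a locally finite family of round discs of diameter less than $1$, each meeting it and contained in that open set. Only finitely many discs meet a given bounded range of heights, and the nerve of the family is a connected, locally finite graph. After removing the discs that meet $\{y=0\}$, finitely many components remain, and an infinite one lies above this line. K\"onig's lemma gives an infinite simple path in it, and hence a properly embedded polygonal ray $\delta$ along which $y\to+\infty$.

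Both $\delta$ and $H(\delta)$ lie in $O_n$. So $\pi(\delta)$ is a tame ray. \qed

\section{Straightening (Lemma~\ref{l.straight})}
Shorten the two rays and join them by an arc, so as to obtain a properly embedded line in $\A$ from $S$ to $N$. Write one of its lifts as $\Delta=\delta_S\cup\gamma\cup\delta_N$, with $\gamma$ compact.

The set $H(\Delta)$ meets only finitely many translates of $\Delta$. For the pairs $(\delta_N,\delta_N)$ and $(\delta_S,\delta_S)$ this is tameness. For any other pair of pieces, the intersections occur in a bounded range of heights, where both pieces are compact.

By the Schoenflies theorem, choose coordinates in which $\Delta=\{x=0\}$. Then $x$ is bounded on the connected set $H(\Delta)$. It is therefore bounded on $H([0,1]\times\R)$, which is the band between $H(\Delta)$ and $T^dH(\Delta)$. By periodicity, $|x\circ H-dx|\le\mu$ for some constant $\mu$.

Successive terms of $d^{-n}x\circ H^n$ differ by at most $\mu d^{-n-1}$. The sequence converges uniformly, $|\theta-x|\le\mu$, and the two identities follow. \qed

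\section{Construction of the chains (Proposition~\ref{p.chains})}
Lemmas~\ref{l.straight} and~\ref{l.sum} give $\theta$ and the sum of the $c_k$. Fix $k$, and subtract $k/(d-1)$ from both $x$ and $\theta$. Then $H=H_k$ satisfies
\[
|x\circ H-dx|\le\mu,\qquad\theta\circ H=d\theta .
\]
Put $c=c(H)$, $a=\mu+2$ and $\mathcal B=[-a,a]\times\R$. We have $H^{-1}(\mathcal B)\subset\Int\mathcal B$.

\subsection{Closing up the band}
Let $a'=da+\mu+1$ and $L=4a'$. Let $\eta=-1$ if $c\le0$, and $\eta=1$ if $c\ge1$. The line $H(\{a\}\times\R)$ lies in $a+2\le x\le a'-1$, and symmetrically on the left. Define a homeomorphism $G$ of the plane, commuting with the translation by $(L,0)$, as follows.
\begin{itemize}
\item On $\mathcal B$, put $G=H$.
\item For $a+1\le x\le L-a-1$, put $G(x,y)=(h(x),y+\eta)$, where $h$ is the increasing affine map onto $[a',L-a']$.
\item On the two remaining bands of width $1$, extend the boundary values by the Schoenflies theorem.
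\end{itemize}
We have $x\circ G>x$ for $a\le x<L/2$, and $x\circ G<x$ for $L/2<x\le L-a$. Also $|x\circ G-x|<L$ everywhere. So $G$ induces an orientation preserving homeomorphism $g$ of the sphere $\Sigma=\R^2/(L,0)\cup\{N,S\}$, fixing only $N$ and $S$.

Over one period, $\mathcal B$ contributes $c$ to $\nu(v_G)$. The rest contributes $-1$ if $\eta=-1$, and $0$ if $\eta=1$. By Lemma~\ref{l.sum} and the Lefschetz formula,
\[
\Ind(g,N)=1-(1-c)\quad\text{if }c\le0,\qquad
\Ind(g,S)=1-c\quad\text{if }c\ge1 .
\]
The two cases are symmetric under the exchange of $N$ and $S$, with $p=1-c$ in the first and $p=c$ in the second. In both, $2p-1=|2c-1|$. We treat the case $c\le0$.

Let $D=\mathcal B\cup\{N,S\}$, a repelling disc for $g$, and let $\ell$ be the line $x=L/2$. By construction:
\begin{enumerate}
\item[(i)] a compact set disjoint from $\ell\cup\{N,S\}$ is sent into $\Int D$ by $g^{-n}$ for all large $n$;
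\item[(ii)] every point outside $\Int D\cup\{N\}$ tends to $S$ under forward iteration;
\item[(iii)] every point of $\ell$ tends to $N$ under backward iteration.
\end{enumerate}
Theorem~\ref{t.LR}(c) gives $2p$ alternating croissants for $g$, based at $S$. They need not lie in $D$, so we cut them down.

\subsection{Cutting the repelling croissants}
\begin{lemm}\label{l.cut}
Every repelling croissant $R$ of $g$ based at $S$ contains a repelling croissant $R^\flat\subset D$ based at $S$.
\end{lemm}

\begin{proof}
Each point of $R\setminus\{N\}$ lies in a repelling petal at $S$. Its backward orbit therefore tends to $S$, by Theorem~\ref{t.LR}(a). By (iii), $R$ avoids $\ell$.

Let $Q$ be $R$ or one of its petals. Let $X\subset\Int Q$ be a continuum that meets $g^{-1}(X)$. By (i), for large $n_0$ the connected set $\bigcup_{n\ge n_0}g^{-n}(X)$ lies in one component $\Omega_Q$ of $\Int Q\cap\Int D$. Any two such continua lie in a third, so $\Omega_Q$ does not depend on $X$. Thus every backward orbit in $\Int Q$ ends up in $\Omega_Q$.

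By Ker\'ekj\'art\'o's theorem, $Q^\flat=\overline{\Omega_Q}$ is a closed disc. It has $S$ on its boundary. The connected set $g^{-1}(Q^\flat\setminus\{N,S\})$ lies in $\Int Q\cap\Int D$ and meets $\Omega_Q$, so it lies in $\Omega_Q$. Hence $Q^\flat$ is repelling. In particular, each petal $P\subset R$ gives a petal $P^\flat\subset P\cap R^\flat$.

\emph{The disc $R^\flat$ contains $N$.} The set $R_\infty=\bigcap_{n\ge0}g^{-n}(R)$ is a $g$-invariant continuum containing $N$ and $S$, and otherwise contained in $\Int R$. Take a petal $P$ that is a neighbourhood of $S$ in $R$. By the boundary bumping theorem, $R_\infty\setminus(P\cup\{N\})$ contains a connected set $\kappa$ with $N$ in its closure.

Forward orbits from $\kappa$ stay in $R$ and never enter $P$, so they do not tend to $S$. By (ii), all the sets $g^{-n}(\kappa)$ lie in $\Int R\cap\Int D$. They are connected and accumulate on $N$. For large $n$ they meet $\Omega_R$, and so are contained in it. Thus $N\in\partial R^\flat$.

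\emph{The croissant $R^\flat$ is based at $S$.} It contains arbitrarily small petals $P^\flat$. Let $O$ be a neighbourhood of $N$. A cross-cut of $R^\flat$ near $N$ bounds a closed disc $D_0\subset R^\flat\setminus\{N\}$ that is a neighbourhood of $S$ in $R^\flat$ and contains $R^\flat\setminus O$. Choose a petal $P\subset R$ containing $D_0$.

The set $\Int D_0$ is connected and lies in $\Int P\cap\Int D$. A backward orbit starting in it stays in $\Omega_R$ and tends to $S$, so it eventually lies in both $\Int D_0$ and $\Omega_P$. Hence $D_0\subset P^\flat$, that is, $R^\flat\setminus P^\flat\subset O$.
\end{proof}

\subsection{Back to the annulus}
Apply the lemma to the $p$ repelling croissants. Through the interior of each resulting disc draw an arc from $N$ to $S$. These arcs cut $\Sigma$ into $p$ regions. Apart from $N$ and $S$, each region contains exactly one of the attracting croissants.

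The set $\Sigma\setminus(\Int D\cup\{N,S\})$ is connected and avoids the arcs, so it lies in a single region. Discard the attracting croissant of that region. What remains is a chain of length $2p-1$ in $D$, where $g$ coincides with $H$.

On $H^{-n}(\mathcal B)$ we have $|\theta|\le(a+\mu)d^{-n}$. Choose $n$ so that this is less than both $\varepsilon$ and $1/(2(d-1))$. Then $\pi\circ H^{-n}$ is injective on $\mathcal B$, and it extends to an embedding of $D$ fixing $N$ and $S$. It conjugates $H$ to $f$ on the attracting croissants, and $H^{-1}$ to a branch of $f^{-1}$ on the repelling ones. The image of the chain is the required chain for $f$. \qed

\part{Applications to local dynamics}

\section{An extension theorem}

\begin{theo}\label{t.ext}
A germ of degree $d\ge2$ with an isolated fixed point of index different from $1$ is the germ at $N$ of a covering that has straight coordinates and fixes only $N$ and $S$.
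\end{theo}

\begin{proof}
A standard extension $f$ has a tame ray at $S$ by \eqref{e.std}, and one at $N$ by Proposition~\ref{p.ray}. So it has straight coordinates. We remove its extra fixed points by the covering space method of \cite[\S7]{LR1}, applied to one lift at a time.

Each fixed point of $f$ in $\A$ lifts to a fixed point of one of the $H_k$. Fix $k$, and use the notation $H$, $\theta$, $\mathcal B$ of the preceding section. Put $\mathcal B'=H^{-n}(\mathcal B)$, with $n$ so large that $|\theta|<1/(2(d-1))$ on $H(\mathcal B')$. The compact set $F=\Fix(H)$ lies in $\Int\mathcal B'$.

Let $E_0$ and $E_1$ be the parts of $\Int\mathcal B'$ below two cross-cuts, chosen so that
\[
F\subset E_0,\qquad E_0\cup H^{-1}(E_0)\subset E_1 .
\]
Their complements $Y_0\supset Y_1$ are closed topological half-planes, and $H(Y_1)\subset Y_0$. The component $O$ of $\R^2\setminus F$ containing $Y_0$ is therefore invariant.

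Let $\tilde O$ be its universal cover, which is a plane, and let $s:Y_0\to\tilde O$ be a section. Let $\tilde H$ be the lift of $H$ with $\tilde Hs=sH$ on $Y_1$. It has no fixed point. The map $s$ is a closed embedding, so by the Schoenflies theorem it extends to a homeomorphism $\Psi:\R^2\to\tilde O$. Then $H'=\Psi^{-1}\tilde H\Psi$ has no fixed point and equals $H$ outside $E_1$. In particular $H'(\mathcal B')=H(\mathcal B')$.

The bands $\pi(\mathcal B')$ for the different $k$ are embedded and disjoint. On each one, replace $f$ by the map induced by $H'$. The result is a covering with the same germ at $N$. The coordinates remain straight, since $x$ is bounded on $H(\mathcal B')$.

A fixed point in $\A$ would lie in one of the bands, and would give $H'(z)=T^jz$ with $z\in\mathcal B'$. Both points lie in $H(\mathcal B')$, where $\theta$ varies by less than $1$. So $j=0$, which is impossible.
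\end{proof}

\section{Petals and branches}

\begin{proof}[Proof of Theorem~\ref{t.local}]
Extend the germ by Theorem~\ref{t.ext} and apply Proposition~\ref{p.chains}. This gives $\theta$, the $c_k$, and the chains.

Each croissant based at $S$ is, by construction, conjugate to a croissant of a homeomorphism satisfying Theorem~\ref{t.LR}. Part (d) of that theorem gives, in each of them, a continuum $\kappa$ and a small disc $X$ bounded by a cross-cut. Join these cross-cuts by small arcs in the gaps between these croissants. We obtain the boundary of an arbitrarily small disc $U$ that meets each of them in its disc $X$. If no croissant is based at $S$, let $U$ be any small disc around $N$.

The continua $\kappa$ are branches in $U$, stable in the repelling croissants and unstable in the attracting ones. Each croissant based at $N$ contains a petal of its own type inside $U$. For small $U$, all these objects belong to the original germ.

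Finally, the four numbers of objects are the sums of the positive parts of $c_k$, $c_k-1$, $1-c_k$ and $-c_k$. They are at least $I-1$, $I-d$, $d-I$ and $1-I$ respectively.
\end{proof}

\section{Negative degree}

\begin{proof}[Proof of Theorem~\ref{t.neg}]
Let $H$ be a lift of a standard extension. It reverses orientation. By Lemma~\ref{l.infty} and Bonino's theorem, $1+c(H)\in\{-1,0,1\}$.

Now modify the extension near $S$, so that the lift is $(dx,y+1)$ at low heights. This does not change $c(H)$. In the proof of Lemma~\ref{l.infty} the bottom side now contributes $0$, so the index at infinity becomes $c(H)$. Bonino's theorem gives $c(H)\in\{-1,0,1\}$.

Hence $c(H)\in\{-1,0\}$ for every lift. There are $1-d$ terms in Lemma~\ref{l.sum}, so $d\le I\le1$. For $f(x,y)=(dx,y+\phi(x))$, the term $c(H_k)$ is $0$ or $-1$ according as $\phi(k/(d-1))$ is positive or negative. So every value occurs.
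\end{proof}

\end{document}
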